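\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\vR}{\check R}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Integrable open boundary conditions for $R$-matrices\\
with a singular partial transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The XXC models are multistate versions of the XXZ chain whose $R$-matrix
has a singular partial transpose. Sklyanin's theorem on commuting transfer
matrices, even in its later refined forms, does not apply to them. We
replace invertibility by a range condition on the reflection matrices. For
every regular $R$-matrix this condition makes the double-row transfer
matrix commute with the Hamiltonian, and it yields commuting local charges.
For every $R$-matrix of Hecke type we compute the commutator of two
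transfer matrices, and show that it vanishes for two-term reflection
matrices. This gives non-diagonal integrable boundaries for the XXC and
multiplicity models. For Hermitian boundary terms, the XXC spectrum and its
symmetry are described by necklaces of colours. Two counterexamples mark
the limits of the construction.
\end{abstract}

\noindent Key words: Spin chains, Reflection equation, Crossing unitarity

\section{Introduction}

The XXC models \cite{XXC} arise from the XXZ chain when each of its two
local states is given several colours. The multiplicity models \cite{Am}
extend the higher rank chains in the same way. Their $R$-matrices have a
singular partial transpose, so crossing unitarity cannot hold. Arnaudon and
Maassarani \cite{AM} nevertheless proved that the open XXC transfer
matrices commute, for diagonal boundaries which do not distinguish the
colours. Their proofs rest on the conservation of the order of the colours
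\cite{AARS}. They left open what could replace crossing unitarity in the
standard construction \cite{Skl,MN}.

Vlaar \cite{Vl} later removed crossing symmetry and unitarity from that
construction, but his theorem still needs the inverse of the partial
transpose. Isaev and Ogievetsky \cite{IO} treated Hecke chains with one
non-trivial boundary by a Markov trace; for two boundaries they also use
this inverse. Singular cases have been handled individually. For instance,
the transfer matrix of the totally asymmetric exclusion process was
obtained in \cite{CRV} as a limit of non-singular ones.

Here we assume only that the reflection matrices lie in the {\it range} of
the partially transposed $R$-matrix. After fixing the notation and the
models, we show that this is enough for conservation laws, whatever the
regular $R$-matrix (Theorem \ref{th:gen}). For Hecke $R$-matrices we obtain
an exact criterion for the commutation of transfer matrices (Theorem
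\ref{th:hecke}). It contains the commutation result of \cite{AM}, and it
applies to non-diagonal boundaries, which change the colour sequences. We
then reduce the resulting XXC spectrum to XXZ spectra (Theorem
\ref{th:spec}). Finally we show that the range condition cannot be dropped,
and that full commutativity can fail even when it holds.

Two of our tools are known. At the inhomogeneities the transfer matrix
gives Cherednik's scattering operators \cite{Ch,Vl}. Interpolation from
these points was used in \cite{RSZ,Vl} to prove commutativity for special
classes of models.

\section{Open chains: the standard construction}

Let $V$ be finite-dimensional, and let $\vR_j(u)$ denote a matrix
$\vR(u)\in{\rm End}(V\otimes V)$ acting on sites $j,j+1$. All functions are
meromorphic. We assume
\begin{equation}
\vR_j(u)\vR_{j+1}(u+v)\vR_j(v)=\vR_{j+1}(v)\vR_j(u+v)\vR_{j+1}(u),
\label{ybe}
\end{equation}
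and regularity, $\vR(0)=1$. These imply that $\vR(u)\vR(-u)$ is a scalar.
The reflection equations at the left and right ends are
\begin{align}
\vR_1(u-v)K^-_1(u)\vR_1(u+v)K^-_1(v)
&=K^-_1(v)\vR_1(u+v)K^-_1(u)\vR_1(u-v),\label{lre}\\
\vR_1(u-v)\bar K_2(u)\vR_1(u+v)\bar K_2(v)
&=\bar K_2(v)\vR_1(u+v)\bar K_2(u)\vR_1(u-v).\label{rre}
\end{align}
We normalize $K^-(0)=\bar K(0)=1$. The entries of the boundary matrices may
be operators on finite-dimensional impurity spaces, one for each end. When
there are no impurities we call the matrices {\it numerical}.

For $L\ge1$ sites with inhomogeneities $\theta_j$, put
\begin{gather}
U_1(u)=K^-_1(u),\qquad
U_{j+1}(u)=\vR_j(u-\theta_j)\,U_j(u)\,\vR_j(u+\theta_j),\\
t(u)=\tr_{L+1}K^+_{L+1}(u)\,U_{L+1}(u).
\end{gather}
This is the double-row transfer matrix, with the auxiliary space placed at
site $L+1$. By (\ref{ybe}) and (\ref{lre}) alone, $U_j$ satisfies
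(\ref{lre}) with $\vR_j$ in place of $\vR_1$ \cite{Skl,IO}. The Hamiltonian
of the homogeneous chain is
\begin{equation}
H=K^{-\prime}_1(0)+2\sum_{j=1}^{L-1}\vR_j'(0)+\bar K_L'(0).
\end{equation}

To relate $K^+$ and $\bar K$, define two maps on ${\rm End}\,V$:
\begin{equation}
\Phi^-_u(Z)=\tr_1Z_1\vR_1(2u),\qquad \Phi^+_u(Z)=\tr_2Z_2\vR_1(2u).
\end{equation}
Let $P$ be the permutation and $R=P\vR$. The matrix of $\Phi^+_u$ is the
partial transpose $R(2u)^{t_1}$, and $\Phi^-_u$ is its adjoint for the
trace form. As in \cite{Skl,Vl} we set
\begin{equation}
\bar K(u)=\Phi^+_u\big(K^+(u)\big).\label{kbar}
\end{equation}
In the standard construction $R^{t_1}$ is invertible. One imposes on $K^+$
a dual reflection equation containing the inverse, and obtains
$[t(u),t(v)]=0$ \cite[Section 2]{Vl}. Without the inverse, that equation
cannot be written. We use the following conditions instead.

\medskip\noindent
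{\bf Definition.} The pair $(K^-,K^+)$ is {\it admissible} if $K^-$
satisfies (\ref{lre}), the matrix (\ref{kbar}) satisfies (\ref{rre}), and
\begin{equation}
K^-(u)\ \hbox{lies in the range of}\ \Phi^-_u\ \hbox{for generic}\ u.
\label{range}
\end{equation}

The two ends play symmetric roles, since $\bar K$ lies in the range of
$\Phi^+$ by construction. Condition (\ref{range}) is empty when $R^{t_1}$
is invertible.

\section{The models\label{s:models}}

Let $T\in{\rm End}(V\otimes V)$ satisfy
\begin{equation}
T_jT_{j+1}T_j=T_{j+1}T_jT_{j+1},\qquad T^2=\lambda T+\mu .
\end{equation}
The associated $R$-matrix of {\it Hecke type} is
\begin{equation}
\vR(u)=1+f(u)T,\qquad
f(u)=\begin{cases}(e^{2iu}-1)/\lambda,&\lambda\ne0,\\
u,&\lambda=0.\end{cases}
\label{hecke}
\end{equation}
It solves (\ref{ybe}) because $f(u+v)=f(u)+f(v)+\lambda f(u)f(v)$. We allow
$\mu=0$, which includes the totally asymmetric exclusion process. Writing
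$\Psi^-(Z)=\tr_1Z_1T_1$ and $\Psi^+(Z)=\tr_2Z_2T_1$, one has
\begin{equation}
\Phi^\pm_u(Z)=\tr Z+f(2u)\Psi^\pm(Z).\label{psi}
\end{equation}

For the multiplicity models, $V=V_1\oplus\cdots\oplus V_m$ with
$\dim V_i=n_i$ and projectors $\Pi_i$. We call $i$ the {\it type} of a
site, and a basis vector of $V_i$ its {\it colour}. Take $\mu=1$ and
$\lambda=q-q^{-1}$. On $V_i\otimes V_j$, the operator $T$ equals $q$ if
$i=j$, $P+\lambda$ if $i<j$, and $P$ if $i>j$. A basis state of the chain
is a sequence of types together with $m$ words $w_1,\dots,w_m$, where $w_i$
lists from left to right the colours of type $i$. Each $T_j$ acts on the
types as in the $U_q(gl_m)$ vertex model, and leaves the words unchanged
\cite{AARS,AM}.

Let $Z^{\rm off}$ be the part of $Z$ outside its diagonal blocks, and
$z_i=\tr \Pi_iZ$. Then
\begin{equation}
\Psi^+(Z)=Z^{\rm off}+\sum_i\Big(qz_i+\lambda\sum_{j>i}z_j\Big)\Pi_i ,
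\label{block}
\end{equation}
and $\Psi^-$ is the same with $j<i$. For generic $u$, the range of
$\Phi^\pm_u$ therefore consists of {\it the matrices whose diagonal blocks
are scalars}. It is a proper subspace as soon as one $n_i$ exceeds 1.

The XXC models have $m=2$. Up to normalization, the untwisted matrix of
\cite{AM} is
\begin{equation}
\vR^X(u)=P^{(1)}+\frac{\sin(\gamma-u)}{\sin\gamma}P^{(2)}
+\frac{\sin u}{\sin\gamma}P^{(3)} .
\end{equation}
Here $P^{(2)}$ projects on pairs of equal types, $P^{(1)}=1-P^{(2)}$ and
$P^{(3)}=PP^{(1)}$. With $q=-e^{-i\gamma}$ and $g(u)=e^{iu\Pi_1}$,
\begin{equation}
1+f(u)T=e^{iu}\,g_1(u)\,\vR^X(u)\,g_2(-u).
\end{equation}
The matrix $\vR^X$ commutes with $g\otimes g$. The replacement of $\vR^X$
by $1+fT$, together with
\begin{equation}
K^-\to g(-u)K^-g(-u),\quad K^+\to g(u)K^+g(u),\quad
\bar K\to e^{2iu}g(u)\bar Kg(u),\label{gauge}
\end{equation}
thus preserves admissibility. It multiplies the homogeneous transfer matrix
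by $e^{2iLu}$.

\section{Open chains: the singular case}

We begin with an arbitrary regular $R$-matrix.

\begin{theorem}\label{th:gen}
Let $(K^-,K^+)$ be admissible.
\begin{itemize}
\item[(a)] For all $u$ and $j$, one has $[t(u),t(\pm\theta_j)]=0$.
\item[(b)] For the homogeneous chain, $[t(u),H]=0$.
\item[(c)] For the homogeneous chain, if $K^+$ is holomorphic at $0$, then
\[ [t(u),t(v)]=O(v^{2L+1}). \]
In the expansion $\log t(v)=\sum_{k\ge1}Q_kv^k$ one has $Q_1=H$, and
$Q_1,\dots,Q_{2L}$ commute with each other and with $t(u)$. Each $Q_k$ is a
sum of operators acting on at most $k+1$ consecutive sites.
\end{itemize}
\end{theorem}

\noindent{\it Proof.}
We first show that the range condition propagates along the chain. Let
$X=\Phi^-_u(Z)$. Using an extra copy of $V$ labelled 0, write
$X_1=\tr_0Z_0\vR_0(2u)$. Equation (\ref{ybe}) gives
\begin{equation}
\vR_1(u-\theta)X_1\vR_1(u+\theta)
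=\tr_0Z_0\,\vR_0(u+\theta)\vR_1(2u)\vR_0(u-\theta).\label{key}
\end{equation}
The right side acts on site 2 only through the matrix elements of
$\vR_1(2u)$ between states of site 1. These span the range of $\Phi^-_u$.
By induction on $j$, starting from (\ref{range}), $U_j(u)$ is a sum of
products $O\,X_j$. In each product, $O$ acts to the left of site $j$ and
$X$ is in the range of $\Phi_u^-$.

Now multiply (\ref{key}) by $K^+_2(u)$ and trace over site 2:
\begin{equation}
\Lambda_\theta(X)\equiv\tr_2K_2^+(u)\vR_1(u-\theta)X_1\vR_1(u+\theta)
=\tr_0Z_0\,\vR_0(u+\theta)\bar K_1(u)\vR_0(u-\theta).
\end{equation}
Equation (\ref{rre}) applies to the last expression, and gives
\[ \bar K(\theta)\Lambda_\theta(X)=\Lambda_{-\theta}(X)\bar K(\theta). \]
Let $t_\pm(u)$ be the transfer matrix with $\theta_L=\pm\theta$. The
decomposition of $U_L$ yields $t_\pm(u)=\sum O\,\Lambda_{\pm\theta}(X)_L$,
and the operators $O$ commute with $\bar K_L$. Hence
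\begin{equation}
\bar K_L(\theta)\,t_+(u)=t_-(u)\,\bar K_L(\theta).\label{ex1}
\end{equation}
Next take the reflection equation for $U_L$ at $v=\theta$, multiply it by
$K^+_{L+1}(u)$ and trace over site $L+1$. This gives
\begin{equation}
t_+(u)\,U_L(\theta)=U_L(\theta)\,t_-(u).\label{ex2}
\end{equation}
Finally, regularity and (\ref{kbar}) give
\begin{equation}
t_+(\theta)=U_L(\theta)\bar K_L(\theta),\qquad
t_+(-\theta)=\bar K_L(-\theta)U_L(-\theta).\label{scat}
\end{equation}
By (\ref{ex1}) and (\ref{ex2}), the first operator commutes with $t_+(u)$.
So does the second, by the same two relations with $\theta\to-\theta$. This
proves (a) for $j=L$.

For $j<L$, apply (\ref{ybe}) once on each side of $U_j$. One finds
\[
\vR_j(\theta_j-\theta_{j+1})\,t(u)
=t(u)\big|_{\theta_j\leftrightarrow\theta_{j+1}}\,
\vR_j(\theta_j-\theta_{j+1}).
\]
Any inhomogeneity can therefore be moved to the last site by a similarity
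transformation independent of $u$. This completes (a).

For (b), set $\theta_1=\dots=\theta_{L-1}=0$. Then (\ref{scat}) reads
$t_+(\theta)=1+\theta H+O(\theta^2)$. The first order of
$[t_+(u),t_+(\theta)]=0$ is the claim.

For (c), note that $\tr K^+(0)=\bar K(0)=1$, and that $U_{L+1}(0)$ is a
scalar. Fix a generic $u$. The commutator $[t(u),t(v)]$ is holomorphic in
$(v,\theta_1,\dots,\theta_L)$ near the origin. It vanishes on the $2L+1$
distinct hyperplanes $v=0$ and $v=\pm\theta_j$, so it is divisible by
$v\prod_j(v^2-\theta_j^2)$. Setting $\theta_j=0$ proves the estimate. The
Taylor coefficients of $t(v)$ up to order $2L$ thus commute with $t(u)$,
and hence with each other. The same follows for $Q_1,\dots,Q_{2L}$.
Differentiation of $t(v)$ and of (\ref{kbar}) gives $Q_1=H$.

For locality, give the factors separate arguments: $v_0$ for $K^-$, $v_j$
for both copies of $\vR_j$ when $j<L$, and $v_L$ for $\vR_L$ and $K^+$. If
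$v_j=0$ with $0<j<L$, then $t$ splits into two factors acting on the two
sides of bond $j$, and $\log t$ is the sum of their logarithms. Each
monomial of $\log t$ therefore involves a set of consecutive variables. Its
coefficient acts only on the sites attached to them, of which there are at
most $k+1$ in degree $k$. \hfill$\Box$

\bigskip

For Hecke $R$-matrices the remaining commutator can be computed. Put
$\bar T=T-\lambda$, so that $T\bar T=\mu$, and define
\begin{align}
\phi(u)&=\prod_{j=1}^Lf(u-\theta_j)f(u+\theta_j),\\
w(u)&=\tr_{L+1}K^+_{L+1}(u)\,T_L\cdots T_1\,K^-_1(u)\,
\bar T_1\cdots\bar T_L .
\end{align}
A numerical matrix function is called {\it two-term} if all its values lie
in $\CC1+\CC X$ for one constant matrix $X$.

\begin{theorem}\label{th:hecke}
Let $\vR$ be of Hecke type and let $(K^-,K^+)$ be admissible. Then
\begin{equation}
[t(u),t(v)]=\phi(u)\phi(v)\,[w(u),w(v)].\label{comm}
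\end{equation}
Suppose that the boundary matrices are numerical. If $K^-$ and $\bar K$ are
both two-term, or if one of them is a scalar, then $[t(u),t(v)]=0$ for all
$L$ and all inhomogeneities.
\end{theorem}

\noindent{\it Proof.}
Fix generic $u,v$, and let $\lambda\neq0$. The left side of (\ref{comm}) is
a Laurent polynomial in each $y_j=e^{2i\theta_j}$, with exponents between
$-2$ and $2$. By Theorem \ref{th:gen}(a) it vanishes at the four points
$\theta_j=\pm u,\pm v$. The function $\phi(u)\phi(v)$ has the same range of
exponents and exactly these zeros. The ratio of the two is therefore
independent of every $\theta_j$. As $y_j\to0$,
\[
\frac{\vR_j(u-\theta_j)}{f(u-\theta_j)}\to T_j,\qquad
\frac{\vR_j(u+\theta_j)}{f(u+\theta_j)}\to\bar T_j .
\]
Hence $t(u)/\phi(u)\to w(u)$, which proves (\ref{comm}). For $\lambda=0$
the same argument applies to polynomials of degree at most four in
$\theta_j$, with the limit $\theta_j\to\infty$.

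Now let the boundary matrices be numerical. The braid relation gives
$T_{j+1}T_j\bar T_{j+1}=\bar T_jT_{j+1}T_j$, and by iteration
\[
T_L\cdots T_1\,T_0\,\bar T_1\cdots\bar T_L
=\bar T_0\cdots\bar T_{L-1}\,T_L\,T_{L-1}\cdots T_0 .
\]
By (\ref{psi}) and (\ref{range}) we can write $K^-(u)=p(u)+\Psi^-(Z(u))$
with $p$ scalar. The last identity then gives
\begin{equation}
w(u)=\mu^Lp(u)\tr K^+(u)+\tr_0Z_0(u)\,\bar T_0\cdots\bar T_{L-1}\,
\Psi^+\big(K^+(u)\big)_L\,T_{L-1}\cdots T_0 .\label{wform}
\end{equation}
Also $\Psi^+(K^+(u))\in\CC1+\CC\bar K(u)$, by (\ref{psi}). If $K^-$ is a
scalar we may take $Z=0$. If $\bar K$ is a scalar, so is the last term of
(\ref{wform}). In both cases $w(u)$ is a scalar.

In the remaining case, choose a generic $u_0$ at which $K^-$ is not a
scalar, and put $\hat Z=Z(u_0)$. The values of $K^-$ lie in
$\CC1+\CC\Psi^-(\hat Z)$, so we may choose $Z(u)$ proportional to $\hat Z$.
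Let $\bar K(u)\in\CC1+\CC Y$. Then (\ref{wform}) is a linear combination of
the identity and of the single constant operator
\[ \tr_0\hat Z_0\,\bar T_0\cdots\bar T_{L-1}\,Y_L\,T_{L-1}\cdots T_0 . \]
Hence $[w(u),w(v)]=0$. \hfill$\Box$

\section{Non-diagonal boundaries\label{s:nd}}

We return to the XXC matrix $\vR^X$. Let $\sigma=\Pi_1-\Pi_2$. Choose
numbers $\beta_\pm$ and maps $B_\pm:V_2\to V_1$, $C_\pm:V_1\to V_2$ such
that
\begin{equation}
B_\pm C_\pm=\nu_\pm\Pi_1,\qquad C_\pm B_\pm=\nu_\pm\Pi_2\label{bc}
\end{equation}
for some numbers $\nu_\pm$. If $\nu_\pm=0$, the maps may be rectangular.
With $\tilde u=\gamma-u$, define
\begin{align}
K^-(u)&=\cos u+\beta_-\sigma\sin u+(B_-+C_-)\sin2u,\label{km}\\
K^+(u)&=\frac{\sin\gamma}{\sin2\tilde u}
\Big[\frac{\cos\tilde u-\beta_+\sin\tilde u}{n_1}\,\Pi_1
+\frac{\cos\tilde u+\beta_+\sin\tilde u}{n_2}\,\Pi_2\Big]\nonumber\\
&\qquad+(B_++C_+)\sin\gamma .\label{kp}
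\end{align}
For $\vR^X$ one has
\[
\Phi^+_u(Z)=(az_1+z_2)\Pi_1+(z_1+az_2)\Pi_2
+\frac{\sin2u}{\sin\gamma}Z^{\rm off},\qquad
a=\frac{\sin(\gamma-2u)}{\sin\gamma}.
\]
It follows that $\bar K$ is (\ref{km}) with the subscripts $-$ replaced by
$+$. The boundary terms of $H$ are $\beta_\pm\sigma+2B_\pm+2C_\pm$. For
$B_\pm=C_\pm=0$, $\beta_-=-\tan\xi$ and $\beta_+=\tan\xi'$, we recover the
matrices of \cite{AM} up to scalar factors.

\begin{corollary}\label{cor}
For all $n_1,n_2,L$ and all data satisfying (\ref{bc}), the XXC transfer
matrices built from (\ref{km}) and (\ref{kp}) commute with each other and
with $H$.
\end{corollary}

\noindent{\it Proof.}
For $n_1=n_2=1$, with arbitrary numbers $B_-=b$ and $C_-=c$, (\ref{km}) is
the known XXZ solution of (\ref{lre}) \cite{dVG}. In general, let $S$
remove the first letter of $w_2$, apply $B_-$ to it, and put the result in
front of $w_1$. Let $S'$ do the converse with $C_-$. Then $K_1^-$ is the
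XXZ matrix with $b,c$ replaced by $S,S'$. Wherever the products $SS'$ and
$S'S$ occur, they equal $\nu_-$. An entry of the XXZ reflection equation is
a power of $b$ or of $c$, multiplied by a polynomial in $bc$ which vanishes
identically. The corresponding XXC block is the same power of $S$ or $S'$,
multiplied by that polynomial at $\nu_-$. Thus (\ref{lre}) holds. Equation
(\ref{rre}) follows by reflecting the chain, since $P\vR^XP=\vR^X$.

The diagonal blocks of $K^-$ are scalars, so the pair is admissible. With
$x=e^{2iu}$, the transformed matrices (\ref{gauge}) are proportional to
\begin{align*}
&(1-i\beta_-)x+1+i\beta_-+(x^2-1)\big[(1+i\beta_-)\Pi_2-i(B_-+C_-)\big],\\
&(1+i\beta_+)x+1-i\beta_++(x^2-1)\big[(1-i\beta_+)\Pi_1-i(B_++C_+)\big].
\end{align*}
Both are two-term, so Theorems \ref{th:gen} and \ref{th:hecke} apply.
\hfill$\Box$

\medskip

The multiplicity models can be treated for any $m$. Let $s$ be an
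involution of the types with $n_{s(i)}=n_i$, and identify $V_{s(i)}$ with
$V_i$ by any isomorphism. Take a two-term reflection matrix of the
$U_q(gl_m)$ model whose non-zero entries are at positions $(i,i)$ and
$(i,s(i))$; examples are given in \cite{Do}. Let it act trivially on the
colours. For each pair $i\ne s(i)$, join the reversed word $w_i$ to
$w_{s(i)}$. The joined words, and the words of the unpaired types, are
unchanged by $\vR$ and by $K_1^-$. Hence (\ref{lre}) reduces to the
equation without colours. The right end is treated in the same way, with an
independent involution and independent identifications. All diagonal blocks
are scalars, so $K^+$ exists and the pair is admissible. By Theorem
\ref{th:hecke} the transfer matrices commute.

\section{Spectrum and symmetries}

Suppose that an XXC boundary term is Hermitian and has $B\ne0$. Then
$C=B^\dagger$ and $\nu>0$, so $B$ is invertible and $n_1=n_2=n$. After a
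choice of bases, all such cases are contained in
\[
B_+=b_+1,\quad C_+=c_+1,\qquad B_-=b_-M,\quad C_-=c_-M^{-1},
\]
where $M\in GL_n$ and $b_\pm,c_\pm$ are numbers.

Let $W$ be the word $w_1$ followed by the reverse of $w_2$. It always has
$L$ letters. The sequence of types and the word $W$ identify the space of
states with $(\CC^2)^{\otimes L}\otimes(\CC^n)^{\otimes L}$. Define a
twisted shift of $W$ by
\begin{equation}
\Omega_L(v_1\otimes\cdots\otimes v_L)
=Mv_L\otimes v_1\otimes\cdots\otimes v_{L-1}.
\end{equation}
Let $\tilde t(u;b_-,c_-)$ be the XXZ transfer matrix, that is, the case
$n=1$, $M=1$, with the same $\beta_\pm,b_+,c_+$. It is affine in
$(b_-,c_-)$.

\begin{theorem}\label{th:spec}
One has $t(u)=\tilde t(u;b_-\Omega_L,c_-\Omega_L^{-1})$. Consequently
\begin{equation}
\det\big(y-t(u)\big)=\prod_\omega
\det\big(y-\tilde t(u;\omega b_-,\omega^{-1}c_-)\big),\label{det}
\end{equation}
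where $\omega$ runs over the eigenvalues of $\Omega_L$, with multiplicity.
If $M$ has eigenvalues $m_1,\dots,m_n$, each necklace $(a_1\dots a_L)$ in
$n$ letters, of smallest period $p$, contributes the $p$ roots of
$\omega^p=m_{a_1}\cdots m_{a_p}$.
\end{theorem}

\noindent{\it Proof.}
We work first on $L+1$ sites. The matrices $\vR_j$ leave $W$ unchanged. So
does $K^+_{L+1}$, which only moves the junction between its two parts. The
off-diagonal entries of $K^-_1$ move a letter from one end of $W$ to the
other, and act as $b_-\Omega_{L+1}$ and $c_-\Omega_{L+1}^{-1}$. Therefore
\[ K^+_{L+1}U_{L+1}=\sum_{k=-1}^1X_k\otimes\Omega_{L+1}^k . \]
The $X_k$ are the corresponding XXZ operators, except that the diagonal
entries of $K^+$ are divided by $n$.

Consider one term of the auxiliary trace. Let $N$ and $N'$ count the sites
of type 1 among the first $L$, before and after it acts. Let
$e\in\{0,\pm1\}$ be the change in the number of sites of type 1 caused by
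the entry of $K^+$. The auxiliary type is the same before and after, so
$N'=N+k+e$. Whatever that type is, the auxiliary colour is letter $N+1$ of
the incoming word and letter $N'+1$ of the outgoing word. Deleting it gives
the word of the $L$ sites.

If $e=0$, the shift takes position $N+1$ to position $N'+1$ without passing
through an end of the word. The sum over the auxiliary colour gives a
factor $n$, which cancels the $1/n$. The other letters undergo
$\Omega_L^k$.

If $e=\pm1$, the letter arriving at position $N'+1$ is a cyclic neighbour
of the incoming auxiliary letter. The two are distinct because $L\geq1$.
The trace feeds the arriving letter back into position $N+1$, and no free
sum remains. The cyclic order of the $L$ letters is kept, and for $k\neq0$
exactly one of them passes through an end. The result is again
$\Omega_L^k$.

This proves the operator identity, and (\ref{det}) follows by putting
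$\Omega_L$ in triangular form. For diagonal $M$, the rotations of a word of
smallest period $p$ span a space of dimension $p$. On this space $\Omega_L$
is a weighted cyclic permutation with $\Omega_L^p=m_{a_1}\cdots m_{a_p}$.
The result for general $M$ follows by conjugation and continuity of the
characteristic polynomial. \hfill$\Box$

\medskip

For $M=1$ the spectrum is a union of the spectra of $L$ open XXZ chains. In
the $k$-th chain, the left transverse field is rotated by $2\pi k/L$ about
the anisotropy axis. This chain occurs with multiplicity
\[ d_k=\frac1L\sum_{j=1}^Le^{2\pi ijk/L}\,n^{\gcd(j,L)} . \]
The XXZ eigenvalues are described by the inhomogeneous Baxter equation of
\cite{CYSW}. For the diagonal boundaries of \cite{AM}, a single XXZ
spectrum appeared.

Every operator on $W$ that commutes with $\Omega_L$ is a symmetry of
$t(u)$. For $M=1$ these operators form the algebra $\bigoplus_kgl(d_k)$,
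and the necklace defined by $W$ is conserved. If $b_-=c_-=0$, every
operator on $W$ is a symmetry, even when the right boundary is
non-diagonal.

\section{Limits of the construction}

{\it The range condition cannot be dropped.} Take the XXC model with
$n_1=n_2=n\ge2$, $L=1$ and $B_+=C_+=1$. Let $K^-$ have diagonal blocks
$A(u)$ and $1$, where $A$ is diagonal with entries
\[ A_a(u)=\cos(u+\xi_a)/\cos(u-\xi_a) \]
and the $\tan\xi_a$ are distinct. The matrix $A$ acts on the first letter
of $w_1$, so (\ref{lre}) reduces to the diagonal XXZ case and holds.
Condition (\ref{range}) fails.

Any $K^+$ giving the prescribed $\bar K$ has the same off-diagonal blocks
and the same block traces $z_1,z_2$ as (\ref{kp}). Both $t(u)$ and $H$
preserve the colour $a$ of the site. All terms of $t(u)$ agree with those
of the XXZ transfer matrix $\tilde t_a(u)$ with parameter $\xi_a$, except
the one in which an auxiliary state of type 1 crosses a site of type 2
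twice. Thus, on colour $a$,
\[
t(u)=\tilde t_a(u)+\frac{\sin^2u}{\sin^2\gamma}
\big[\tr(K^+_{11}A)-z_1A_a\big]\Pi_2 ,
\]
where $K^+_{11}$ is the first diagonal block of $K^+$. Now $H$ commutes
with $\tilde t_a$ but not with $\Pi_2$. The bracket cannot vanish for all
$a$, since $z_1\not\equiv0$. Hence no choice of $K^+$ makes $t(u)$ commute
with $H$.

\medskip

{\it Admissibility does not imply full commutativity.} Let
$V=\CC|0\rangle\oplus(\CC^3\otimes\CC^2)$. A state has a flavour $0,1,2$ or
$3$, and a colour in $\CC^2$ if its flavour is not $0$. The types are the
sets of flavours $\{0\}$, $\{1,2\}$ and $\{3\}$. Let $T$ exchange the
flavours of two sites and leave the colour word of each type unchanged.
Then $\lambda=0$, $\mu=1$ and $\vR=1+uT$. The computation leading to
(\ref{block}) shows that the range of $\Phi^\pm$ consists of the matrices
whose diagonal blocks, with respect to the types, act trivially on colour.

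Let $E^{ij}$ be the flavour matrix units, and take
\[ K^+=\tfrac12(E^{00}+E^{13}+E^{31})+\tfrac14E^{22} . \]
Then $\bar K=1+uE$, where $E$ exchanges the flavours 1 and 3. Since
$E^2=1$, this solves the rational $gl_4$ reflection equation. Joining the
words as in Section \ref{s:nd} gives (\ref{rre}).

At the left end, let $e_{ij}$ generate $gl_3$ in a finite-dimensional
module. For generic $\xi$, put
\[
\Xi=\xi+\sum_{i,j=1}^3E^{ij}\otimes e_{ji},\qquad
k(u)=(\Xi+u)(\Xi-u)^{-1}.
\]
The matrix $k$ solves the rational $gl_3$ reflection equation, because it
is $\mathcal L(u)\mathcal L(-u)^{-1}$ for the Lax operator
$\mathcal L(u)=\Xi+u$ \cite{Skl}. Its extension by $1$ on flavour $0$
solves the $gl_4$ equation. Indeed, the additional components are
$[k(u),k(v)]=0$ and
\[ (u+v)\big(k(v)-k(u)\big)+(u-v)\big(k(u)k(v)-1\big)=0, \]
and both follow from the formula for $k$.

Let $g,h$ be invertible operators on a second impurity space, and let
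$G={\rm diag}(g,h)$ in colour space. Define $K^-$ from this extension by
multiplying $k_{i3}$ by $G$ and $k_{3i}$ by $G^{-1}$, for $i=1,2$. The
argument of Corollary \ref{cor}, with $SS'=S'S=1$, gives (\ref{lre}). The
pair $(K^-,K^+)$ is admissible.

When all $L$ sites have flavour $0$, the operators $T_j$ in $w(u)$ simply
carry the auxiliary state to the boundary and back. On this subspace,
\[
2w(u)=1+k_{22}(u)+(g+h)\,k_{13}(u)+(g^{-1}+h^{-1})\,k_{31}(u).
\]
Choose $g,h$ in the regular representation of a finite group in which the
reduced words of length at most two in $g^{\pm1},h^{\pm1}$ are distinct.
Such a group exists because free groups are residually finite. The
coefficient of $gh^{-1}$ in $4[w(u),w(v)]$ is
\[ k_{13}(u)k_{31}(v)-k_{13}(v)k_{31}(u). \]
Its term in $u^{-1}v^{-2}$ at infinity is four times
$\Xi_{13}(\Xi^2)_{31}-(\Xi^2)_{13}\Xi_{31}$. This element of $U(gl_3)$ does
not depend on $\xi$. Its part of degree three is
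\[ \Xi_{13}\Xi_{32}\Xi_{21}-\Xi_{12}\Xi_{23}\Xi_{31}, \]
which is non-zero in the symmetric algebra. Finite-dimensional modules
separate the elements of $U(gl_3)$, so we may choose one in which it does
not vanish. By (\ref{comm}), $[t(u),t(v)]\neq0$ for every $L\geq1$,
although all conclusions of Theorem \ref{th:gen} hold.

\section{Conclusion}

The range condition (\ref{range}) can replace crossing unitarity as far as
conservation laws are concerned, for every regular $R$-matrix. For Hecke
$R$-matrices, the obstruction to full commutativity is exactly
(\ref{comm}), and it vanishes for two-term boundaries. This extends the
open XXC chains of \cite{AM} to non-diagonal boundaries and to the
multiplicity models.

The last example shows that the reflection equations and the range
condition cannot by themselves give full commutativity. That example uses
an impurity. We have not decided whether admissible numerical matrices give
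commuting transfer matrices for every regular $R$-matrix. We have also not
computed the XXC spectrum for singular non-zero $B_\pm$ or $C_\pm$, where
Corollary \ref{cor} still applies.

\begin{thebibliography}{99}
\bibitem{XXC} Z. Maassarani, {\it The XXC models}, Phys. Lett. A 244 (1998)
160.
\bibitem{Am} Z. Maassarani, {\it Multiplicity $A_m$ models}, Eur. Phys. J.
B 7 (1999) 627.
\bibitem{AM} D. Arnaudon and Z. Maassarani, {\it Integrable open boundary
conditions for XXC models}, solv-int/9810002.
\bibitem{AARS} F. C. Alcaraz, D. Arnaudon, V. Rittenberg and M. Scheunert,
Int. J. Mod. Phys. A 9 (1994) 3473.
\bibitem{Skl} E. K. Sklyanin, {\it Boundary conditions for integrable
quantum systems}, J. Phys. A 21 (1988) 2375.
\bibitem{MN} L. Mezincescu and R. I. Nepomechie, {\it Integrable open spin
chains with nonsymmetric $R$-matrices}, J. Phys. A 24 (1991) L17.
\bibitem{Vl} B. Vlaar, {\it Boundary transfer matrices and boundary quantum
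KZ equations}, J. Math. Phys. 56 (2015) 071705, arXiv:1408.3364.
\bibitem{IO} A. P. Isaev and O. V. Ogievetsky, {\it On Baxterized solutions
of reflection equation and integrable chain models}, math-ph/0510078.
\bibitem{CRV} N. Cramp\'e, E. Ragoucy and M. Vanicat, {\it Integrable
approach to simple exclusion processes with boundaries. Review and
progress}, arXiv:1408.5357.
\bibitem{Ch} I. Cherednik, {\it Quantum Knizhnik--Zamolodchikov equations
and affine root systems}, Commun. Math. Phys. 150 (1992) 109.
\bibitem{RSZ} A. V. Razumov, Yu. G. Stroganov and P. Zinn-Justin, J. Phys.
A 40 (2007) 11827.
\bibitem{dVG} H. J. de Vega and A. Gonz\'alez-Ruiz, {\it Boundary
$K$-matrices for the XYZ, XXZ and XXX spin chains}, hep-th/9306089.
\bibitem{Do} A. Doikou, {\it From affine Hecke algebras to boundary
symmetries}, Nucl. Phys. B 725 (2005) 493.
\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, Nucl. Phys. B 877
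(2013) 152.
\end{thebibliography}

\end{document}
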